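# A Lift Theorem for even delta-matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Lift Theorem of Pendavingh and van Zwam from matroids over partial fields to even delta-matroids over arbitrary tracts. Prescribed lifts of the 4-element minors come from a unique global lift, unless a minor with at most 16 elements obstructs this. A second theorem needs no prescribed lifts. As applications, regular even delta-matroids have finitely many excluded minors, and every binary orientable even delta-matroid is regular.

## 1. Introduction

### Previous results

The Lift Theorem [13] starts from a homomorphism of partial fields and a function prescribing how cross ratios lift. It says that a matroid representation lifts unless a minor $U_{2,5}$, $F_7$, $F_7^-$, or the dual of one of these, fails to lift. The strongest known version, due to Baker and Lorscheid [4], works over pastures and includes uniqueness. It rests on work of Tutte, Wenzel and Gelfand–Rybnikov–Stone; see also [3]. All these results concern matroids.

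Even delta-matroids, also called orthogonal matroids, generalize matroids as skew-symmetric matrices and Pfaffians generalize matrices and determinants. The following is known about them.

- Their basis graphs satisfy a homotopy theorem [7, 15].
- Bouchet, Cunningham and Geelen [6] proved that a prime graph has at most one principally unimodular orientation, up to sign changes.
- Geelen proved that binary and ternary implies regular. Jin and Kim [11] reproved this, and showed that binary and orientable implies regular provided a certain 4-element minor $M_4$ is absent.

To my knowledge, no lift theorem was known in this setting, nor whether regular even delta-matroids have finitely many excluded minors. Finiteness would follow from the conjecture that graphs are well-quasi-ordered by pivot-minors. It is known for the subclass arising from circle graphs [9].

### Definitions

Let $E$ be a finite ordered set, and abbreviate $\{u,v\}$ to $uv$. An *even delta-matroid* is a nonempty family $\mathcal B\subseteq 2^E$ of *bases* with the following property (see [5, Theorem 4.2.4]).

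**(EX)** If $B,B'\in\mathcal B$ and $u\in B\triangle B'$, there is $v\in (B\triangle B')-u$ such that $B\triangle uv$ and $B'\triangle uv$ are bases.

For $B\in\mathcal B$ and $Z\subseteq E$, the *face* $F(B,Z)$ consists of the bases $B'$ with $B\triangle B'\subseteq Z$. It is a minor on $Z$ with specified deleted and contracted sets. Its *size* is $|Z|$. It is *proper* if $Z\ne E$, and *small* if $|Z|\le4$.

A function $g$ from a family of subsets of $E$ to an abelian group is *affine* if $\sum c_Xg(X)=0$ for every integer relation $\sum c_X(1,\mathbf 1_X)=0$. Write $f\sim f'$ if $f-f'$ is affine.

A *tract* $\mathbb T$ [1] consists of an abelian group $\mathbb T^\times$ and a set of *null* formal sums, invariant under $\mathbb T^\times$. The empty sum is null, $1$ is not, and there is a unique element $-1$ with $1+(-1)$ null. Partial fields and hyperfields are examples.

A *$\mathbb T$-representation* of $\mathcal B$ is a map $p:\mathcal B\to\mathbb T^\times$, extended by zero, such that
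$$p(B)p(B\triangle abcd)-p(B\triangle ab)p(B\triangle cd)+p(B\triangle ac)p(B\triangle bd)-p(B\triangle ad)p(B\triangle bc)\tag{W}$$
is null for every base $B$ and all $a<b<c<d$. These are the weak Wick functions of [11]. *Rescaling* means multiplying by an affine function, and it preserves (W). For matroids these notions amount to weak Grassmann–Plücker functions and the usual rescaling.

Skew-symmetric matrices have zero diagonal. Over a partial field, the representations with $p(\emptyset)=1$ are exactly the functions $X\mapsto\operatorname{Pf}A[X]$, for skew-symmetric $A$ whose principal Pfaffians lie in the partial field [2]. *Regular* means representable over $(\mathbb Z,\{\pm1\})$.

Let $\varphi:\hat{\mathbb T}\to\mathbb T$ be a morphism of tracts and $p$ a $\mathbb T$-representation. A *lift* of a face $F$ is a $\hat{\mathbb T}$-representation $\hat p$ of $F$ with $\varphi\circ\hat p\sim p|_F$.

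### New results

**Theorem A (Lift Theorem).** *Let $\varphi$ and $p$ be as above. Prescribe a lift $\hat p_Q$ of each small face $Q$. Call a lift $\hat p$ of a face compatible if $\hat p|_Q\sim\hat p_Q$ for all its small subfaces $Q$. Then exactly one of the following holds.*

1. *$\mathcal B$ has a compatible lift, unique up to rescaling.*
2. *Some face of size at most 16 has no compatible lift.*

For a matroid over a partial field, only $U_{2,4}$-faces allow a choice. A lifting function makes that choice, and compatible lifts are then the global lifts of [13].

For delta-matroids there may be no natural choice. The relation $1+1+1+1=0$ over GF(2) lifts to $1+1-1-1=0$ in three ways. The next theorem needs no choices.

For skew-symmetric $A$ over a field, put $\rho(X)=\operatorname{rank}A[X,E-X]$. The *rank-width* of $A$ is the branch-width of $\rho$. A *split* is a partition $(X,Y)$ of $E$ with $|X|,|Y|\ge2$ and $\rho(X)\le1$. The matrix is *prime* if it has no split. Its *minors* are the principal submatrices of its principal pivot transforms.

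**Theorem B.** *Let $P=(R,P^\times)$ be a partial field, $k$ a field, and $\varphi:R\to k$ a ring homomorphism with $\varphi(P^\times)=k^\times$. Suppose every prime skew-symmetric matrix over $k$ has at most one lift to $P$, up to rescaling. Then every minor-minimal skew-symmetric matrix without a lift has rank-width at most 16. If $k$ is finite, there are finitely many such matrices up to isomorphism.*

**Theorem C.**

1. *Regular even delta-matroids have finitely many excluded minors. Equivalently, graphs with a principally unimodular orientation have finitely many excluded pivot-minors. Each excluded pivot-minor has rank-width at most 16.*
2. *An even delta-matroid is regular if and only if it is binary and representable over some tract with $-1\ne1$. In particular, binary and orientable implies regular.*

I do not claim that 16 is optimal; for matroids, the list in [13] is sharper. The excluded minors in Theorem C are not determined here.

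The use of three leaves of a spanning tree follows [10, 13]. The additional difficulty is that the graphs now have odd cycles.

## 2. Graphs and affine functions

In Sections 2–4, functions take values in an additive abelian group $\Gamma$.

For a base $B$, let $G_B$ be the graph on $E$ whose edges are the pairs $uv$ with $B\triangle uv\in\mathcal B$. Passing from $B$ to $B'=B\triangle xy$ along an edge $xy$ is a *pivot*. Any two bases of a face are linked by pivots within it.

In a face of size 4, two bases differing in all four elements form an *antipodal pair*. By (EX), such a face cannot have exactly one antipodal pair. This gives the following rule for $a,b\notin\{x,y\}$.

**(P)** We have $ax\in G_{B'}$ if and only if $ay\in G_B$, and symmetrically. If $G_B[\{a,b,x,y\}]$ has no perfect matching, then $ab\notin G_{B'}$. If it has exactly one, then $ab\in G_{B'}$. In particular, the adjacency of $a,b$ can change only if one of them is adjacent to $x$ and the other to $y$.

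Consequently the vertex sets of the components of $G_B[Z]$ depend only on the face $F(B,Z)$.

The eight vertices of one parity in the 4-cube have the form $o\pm w_i$, with $w_1,\dots,w_4$ linearly independent. So a function on a face of size 4 is affine exactly when its sums over the antipodal pairs agree. On smaller faces every function is affine. In particular:

**(Q)** Two representations of a face of size 4 differ by a rescaling if their terms in (W) are proportional. A small face with at most two antipodal pairs has at most one representation up to rescaling.

Affine functions are restrictions of homomorphisms defined on the lattice generated by the vectors $(1,\mathbf 1_X)$. Hence they lift along surjections of groups. If $\Gamma$ is divisible, they extend to all of $2^E$.

The *star* of $B$ in $F(B,Z)$ consists of $B$ and the bases $B\triangle uv$ with $uv\subseteq Z$. A function $g$ gives the edge $uv$ the *label* $g(B\triangle uv)-g(B)$. The *direction* of this edge is $\mathbf 1_{B\triangle uv}-\mathbf 1_B$. A labelling is *flat* if its alternating sum around every closed walk of even length is zero.

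**Lemma 1.** *A function is affine on a star if and only if its labelling is flat. It then has a unique affine extension to the face.*

*Proof.* The direction of $uv$ is $\epsilon_ue_u+\epsilon_ve_v$, where the signs $\epsilon$ depend only on $B$. A relation among directions is therefore an integer edge weighting with zero sum at each vertex. Such a weighting decomposes into alternating closed walks.

By (EX), $\mathbf 1_{B'}=\mathbf 1_{B'\triangle uv}+\mathbf 1_{B\triangle uv}-\mathbf 1_B$ with $B'\triangle uv$ closer to $B$. By induction, the star and the face generate the same lattice. ∎

**The tree test.** Let $T$ be a spanning tree of a connected graph, with proper colouring $\sigma$ by $\pm1$. Call an edge *odd* if its ends have the same colour, and *even* otherwise. By adding a flat labelling $h(u)+h(v)$, we can make any labelling vanish on $T$. It is then flat if and only if it has the form
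$$uv\longmapsto \tfrac{\sigma(u)+\sigma(v)}2\,\lambda\qquad\text{for some }\lambda\in\Gamma.$$
Sufficiency follows by telescoping. For necessity, use the fundamental cycle of an even edge, and the closed walk formed by two odd edges and two tree paths.

Thus we may normalize a labelling to vanish on $T$ and on one odd edge, if there is one. A normalized flat labelling is zero.

**Lemma 2.** *Let $S$ be a set of three leaves of a spanning tree of $G$. Suppose $G$ is bipartite or $G-S$ is non-bipartite. A labelling that is flat on $G-s$ for each $s\in S$ is flat.*

*Proof.* Normalize on the tree and, in the second case, on an odd edge of $G-S$. The labelling then vanishes on each $G-s$, and every edge lies in one of these graphs. ∎

## 3. Removing one element

Throughout this section $G_B[C]$ is connected.

If $G_B[C]$ is bipartite, let $\sigma_B$ be a proper colouring of it by $\pm1$. Otherwise put $\sigma_B=0$. For $B'\in F(B,C)$, obtain $\sigma_{B'}$ by negating $\sigma_B$ on $B\triangle B'$. The affine function
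$$\ell(X)=\sum_{u\in (X\triangle B)\cap C}\sigma_B(u)$$
vanishes on $F(B,C)$ by Lemma 1. For an edge $uv$ of $G_{B'}[C]$ this gives $\sigma_{B'}(u)+\sigma_{B'}(v)=\ell(B'\triangle uv)=0$. So bipartiteness depends only on the face, and we call $C$ bipartite or non-bipartite accordingly.

An edge $tc$ of $G_{B'}$ with $t\notin C$ and $c\in C$ determines the *port* $(t,\sigma_{B'}(c))$. The set of ports does not depend on $B'\in F(B,C)$, because it equals
$$\{(t,\ell(X)): t\notin C,\ X\in F(B,C+t)\setminus F(B,C)\}.$$
Indeed, (EX) applied to $B'$, $X$ and $t$ gives an edge $tc$ of $G_{B'}$ with $X\triangle tc\in F(B,C)$. Then $\ell(X)=\ell(B'\triangle tc)=\sigma_{B'}(c)$.

A *reduction* of $C$ is a pair $(B',v)$ with $B'\in F(B,C)$, $v\in C$ and $G_{B'}[C-v]$ connected. It *keeps* the port $(t,\gamma)$ if, in $G_{B'}$, the vertex $t$ has a neighbour of colour $\gamma$ in $C-v$.

Apply the invariance statements above to $C-v$ with the inherited colouring. They show that connectivity, bipartiteness and the ports kept depend only on $v$ and on whether $v\in B\triangle B'$. So for any neighbour $u\in C$ of $v$ in $G_B$, we may take $B'\in\{B,B\triangle uv\}$.

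**Lemma 3.** *If $C$ is non-bipartite and $|C|\ge4$, then for some $B'\in F(B,C)$ an edge of $G_{B'}[C]$ lies in two triangles.*

*Proof.* A shortest odd cycle is induced. If its length is at least 5, pivoting on one of its edges produces a shorter odd cycle, by (P). So we may assume there is a triangle $xyz$.

Some further vertex $a$ is adjacent to the triangle. If $a$ has two neighbours in it, we are done. If its only such neighbour is $x$, pivot on $xy$. Then $x$ and $a$ are common neighbours of the edge $yz$. ∎

**Lemma 4.** *Let $\Pi$ be a set of ports. Suppose $|C|>\max(|\Pi|,2)$ if $C$ is bipartite, and $|C|>\max(|\Pi|+2,3)$ otherwise. Then some reduction keeps all of $\Pi$, and is non-bipartite if $C$ is.*

*Proof.* First, every $v\in C$ has a reduction, as in Tutte's lemma for connected matroids. If $v$ is not a cut vertex, take $(B,v)$. Otherwise let $K_1,\dots,K_m$ be the components of $G_B[C-v]$, and pivot on $uv$ with $u\in K_1$. By (P), the set $\{u\}\cup\bigcup_{j\ne1}K_j$ becomes connected. A neighbour in $K_2$ gives the same face on $C-v$ and a second connected set. The two sets meet and cover $C-v$.

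If $C$ is non-bipartite, all but at most two vertices have a non-bipartite reduction. To see this, choose the base so that $yz$ lies in two triangles. Every $v\ne y,z$ avoids one of them. If $v$ is a cut vertex, choose $u$ in a component not containing that triangle. The triangle then survives the pivot.

It remains to show that each port is lost at no more than one vertex. Suppose the reduction $(B',v)$ loses $(t,\gamma)$. Then $v$ is the only neighbour of $t$ in $C$ with colour $\gamma$ in $G_{B'}$.

Let $v'\in C-v$. Deleting $v'$ at $B'$ keeps the edge $tv$. For the other way of removing $v'$, pivot on an edge $uv'$ with $u\in C-v$. Such an edge exists because $G_{B'}[C-v]$ is connected with at least two vertices. If $tv$ disappeared, then $t$ would be adjacent to one of $u,v'$, and $v$ to the other. This would give $t$ a second neighbour of colour $\gamma$.

The hypotheses on $|C|$ now leave a vertex satisfying all the requirements. ∎

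## 4. Gluing

The next lemma is the analogue of generation by cross ratios for matroids.

**Lemma 5.** *A function $g$ on $\mathcal B$ that is affine on every small face is affine.*

*Proof.* By induction, assume $n=|E|\ge5$ and that $g$ is affine on every proper face.

It suffices to find a base $B$ at which the labelling is flat. After subtracting an affine function, $g$ then vanishes on every $F(B,E-v)$. The only possible remaining base is $B\triangle E$. By (EX), it lies in a face of size 4 with two antipodal pairs, one of which contains it. So $g$ vanishes there too.

If $G_B$ is disconnected or a path, the labelling is flat. If it is an even cycle, a pivot creates a vertex of degree 3. A connected bipartite graph with a vertex of degree at least 3 is covered by Lemma 2.

So let $G_B$ be connected and non-bipartite. Choose $B$ and an edge $yz$ with the largest possible number $q$ of common neighbours, and call these neighbours *tips*. By Lemma 3, $q\ge2$. Suppose the labelling is not flat.

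Let $K$ be any spanning subgraph obtained from these $q$ triangles by successively attaching pendant edges. Since 4-cycles are flat, we can normalize the labels to vanish on $K$. Some edge $e$ then has nonzero label.

Call $t$ *spare* if it is a leaf of $K$ or a tip of degree 2 in $K$. Then $K-t$ is connected and non-bipartite, so the labels vanish on $G_B-t$. Every spare vertex is therefore an end of $e$. In particular, no choice of $K$ has three spare vertices.

Each tip is spare or has a spare vertex in the tree attached to it. Hence $q=2$, the graph $K$ consists of the triangles and a possibly trivial path at each tip, and $e$ joins the ends of these paths. So $G_B-y-z$ has a Hamilton path $p_0\dots p_m$ between the tips, consisting of $e$ and edges of $K$.

If $m$ were even, the cycle $yp_0\dots p_my$ would violate flatness on $G_B-z$. Hence $m=n-3$ is odd and at least 3.

No interior $p_i$ is adjacent to $y$ or $z$, since attaching the interior of the path there would give three spare vertices. Also $p_1$ is not adjacent to $p_m$. Otherwise, attaching $p_1$ and the path $p_{m-1}\dots p_2$ to $p_m$ would make $p_0,p_1,p_2$ spare.

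Pivoting on $p_0p_1$ now makes $p_1,p_2,p_m$ common neighbours of the edge $yz$. This contradicts $q=2$. ∎

**Theorem 6 (Gluing).** *Suppose a function $f_Q:Q\to\Gamma$ is given on each small face. Call a function $f$ on a face a solution if $f|_Q\sim f_Q$ for all its small subfaces $Q$. If every face of size at most 16 has a solution, then $\mathcal B$ has a solution, unique up to $\sim$.*

*Proof.* Uniqueness is Lemma 5. For existence, assume inductively that $|E|\ge17$ and that every proper face $F$ has a solution $f_F$. By Lemma 5, these solutions agree up to $\sim$ on common subfaces. Replacing all bases by their symmetric differences with a fixed base, we may take any chosen base to be $\emptyset$.

### The disconnected case

Suppose $E$ has a partition into nonempty sets $E_1,E_2$ with no edges between them. Pivots in one part do not change the graph on the other, so $\mathcal B=\mathcal B_1\times\mathcal B_2$.

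For pivots $X\to X'$ in $\mathcal B_1$ and $Y\to Y'$ in $\mathcal B_2$, consider the mixed difference
$$f_F(X',Y')-f_F(X,Y')-f_F(X',Y)+f_F(X,Y).$$
It is independent of the proper face $F$ containing these four bases.

The homotopy theorem [7, 15] says that closed walks in a basis graph are generated by closed walks of length at most 4. Each of these lies in a small face. Using the solutions on faces of size at most 6, we see that mixed differences sum to zero around closed walks in either variable.

Let $m(X,Y)$ be their double sum along paths from $\emptyset$ to $X$ and from $\emptyset$ to $Y$. It is well defined. Put
$$f(X,Y)=f_{F(\emptyset,E_1)}(X)+f_{F(\emptyset,E_2)}(Y)+m(X,Y).$$
On every proper face $F$, the mixed differences of $f-f_F$ vanish, so $f-f_F=h_1(X)+h_2(Y)$.

For a small face $Q_1$ of $\mathcal B_1$, the function $f$ is a solution on $Q_1\times\{\emptyset\}$. This property passes from $Q_1\times\{Y\}$ to $Q_1\times\{Y'\}$ through the proper face $Q_1\times\{Y,Y'\}$, so it holds for all $Y$. The same is true with the factors exchanged. On any small face both $h_1$ and $h_2$ are therefore affine, and $f$ is a solution.

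### The connected case

**Step 1: a partial solution.** Apply Lemma 4 three times, starting from $C=E$ and keeping a port for each element already removed. We obtain a base, taken to be $\emptyset$, and a partition $E=H\sqcup S$ with $|S|=3$ such that:

- $G_\emptyset[H]$ is connected, and is non-bipartite if $G_\emptyset$ is;
- every $s\in S$ has a neighbour in $H$.

Call a base disjoint from $S$ a *root*. Both properties hold at every root. Put
$$U=\{B\in\mathcal B:S\not\subseteq B\}=\bigcup_{s\in S}F(\emptyset,E-s).$$

Choose a spanning tree $T$ of $G_\emptyset$ in which the elements of $S$ are leaves, and an odd edge inside $H$ if there is one. Normalize the solution on each $F(\emptyset,E-s)$ to vanish at $\emptyset$, on $T-s$, and on that odd edge. By the tree test and Lemma 1, these three solutions agree on overlaps. They define a function $f$ on $U$.

A face is *rooted* if it contains a root. Call a proper rooted face $F$ *bad* if $g=f-f_F$ is not affine on $F\cap U$. A proper face containing a bad face is bad.

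Write $F=F(B,Z)$ with $B$ any root in $F$. The function $g$ is affine on each $F(B,Z-s)$ for $s\in S$. These faces cover $F\cap U$, which contains the star of $B$. By Lemma 1, $F$ is bad exactly when the labelling of $G_B[Z]$ by $g$ is not flat.

Steps 2–4 show that no face is bad. If some face is bad, there is a *bad pair* $(B,w)$: a root $B$ and an element $w\in H$ such that $F(B,E-w)$ is bad. Call the components of $G_B[H-w]$ its *blocks*. Together they have at least 13 vertices.

**Step 2: a small witness.** Call an edge $ab\subseteq S$ *redundant* if there is a path $auvb$ with $u,v\in H-w$. The resulting 4-cycle misses an element of $S$, so it is flat. Deleting all redundant edges therefore leaves a non-flat labelling.

Choose a minimal set $J$ of non-redundant edges of $G_B-w$, each meeting $S$, such that $G_B[H-w]\cup J$ is not flat. For a block $C$ met by $J$, let $d(C)$ be the number of edges of $J$ at $C$. Its *cost* is $d(C)$ if it is bipartite, and $d(C)+2$ otherwise.

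**Claim 1.** *The total cost is at most 12. Every bipartite block met by $J$ has $2\le d(C)\le4$.*

By minimality, $J$ and the blocks it meets form a connected graph. This graph contains $S$, since it is not flat. Let $\bar J$ be the multigraph obtained by shrinking each block to a vertex. Choose a spanning tree $T'$ containing a spanning tree of each of these blocks, and make the labels vanish on $T'$. Even edges inside blocks then have label zero.

If some even edge has nonzero label, its fundamental cycle contains all of $J$, by minimality. Then $\bar J$ is a cycle. Whenever $\bar J$ is a cycle, it has at most six edges and three blocks, and the claim holds.

Otherwise, for every odd edge $e_0$ there is an odd edge $e_1$ such that $T'+e_0+e_1$ is not flat. By minimality, $J\subseteq T'+e_0+e_1$. Pendant trees do not affect flatness, so every leaf of $\bar J$ is a block containing $e_0$ or $e_1$.

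If all the blocks met by $J$ are bipartite, then $\bar J$ has no leaves and has cycle rank at most 2. So $\sum(\deg-2)\le2$. All degrees are at most 4, and $|J|\le8$ because every edge meets $S$.

If some block $C_0$ met by $J$ is non-bipartite, choose $e_0$ in $C_0$. Then $\bar J$ is a cycle, or a cycle with a tail ending at $C_0$, or a path with one end at $C_0$. Since $C_0$ was arbitrary, the second case has one non-bipartite block and $|J|\le7$. The third has two and $|J|\le6$. This proves Claim 1.

**Step 3: badness survives reduction.**

**Claim 2.** *Let $(B',v)$ be a reduction of a block $C$ that keeps the ports of the edges of $J$ at $C$, and is non-bipartite if $C$ is. Then $(B',v)$ is a bad pair.*

It suffices to show that $F'=F(B',E-w-v)$ is bad. Suppose it is not. Embed $\Gamma$ in a divisible group and subtract an affine function, so that $g=0$ on $F'\cap U$.

Take $B'\in\{B,B\triangle uv\}$, where $u\in C$ is a neighbour of $v$. Subtracting a multiple of the indicator of $v\in X\triangle B'$, we also arrange $g(B)=g(B\triangle uv)=0$. At $B'$, the edge $uv$ and all edges avoiding $v$ and $w$ now have label zero. We show that at $B$ every edge of $G_B[H-w]\cup J$ has label zero, which is a contradiction.

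For each $t\in S$, the function $g$ is affine on $F(B,C+t)$. On that face, labels are therefore an additive function of directions. Let $L$ be the lattice of vectors in $\mathbb Z^C$ that have even coordinate sum and are annihilated by the linear part of $\ell$.

The graph $G_{B'}[C-v]+uv$ is connected, spans $C$, and is non-bipartite if $C$ is. So its edge directions generate $L$. The directions of the edges of $G_B[C]$ lie in $L$, and hence these edges have label zero.

If $tc\in J$ with $c\in C$, its port is kept by an edge $tc'$ at $B'$ with $c'\ne v$. The two directions differ by an element of $L$. So $tc$ has label zero.

Any remaining edge $ab$ avoids $C$. It is also an edge at $B'$. Otherwise (P) would make one of $a,b$ adjacent to $u$ and the other to $v$, which forces $a,b\in S$ and makes $ab$ redundant. The set $\{a,b,u,v\}$ misses an element of $S$, so $g$ is affine on $F(B,\{a,b,u,v\})$. The label of $ab$ at $B$ thus equals its label at $B'$, which is zero. This proves Claim 2.

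**Step 4: there is no bad pair.** We improve a bad pair three times, choosing $J$ afresh each time. Pivots in a block do not change the neighbourhood of a vertex outside it that has no neighbour in it.

*(i) There is a bad pair with at most two blocks.* If a block is not met by $J$, delete a vertex $v$ that leaves it connected or empty, and put $B'=B$. Otherwise some block has more vertices than its cost, since $13>12$. Apply Lemma 4 and Claim 2 to it.

In both cases $(B',v)$ is a bad pair. The other blocks together with $w$ are still connected. So $G_{B'}[H-v]$ has at most two components.

*(ii) There is a bad pair with one block, in which every $s\in S$ has a neighbour.* Start from (i). Some block $C$ has at least seven vertices. Let $\Pi$ contain the ports of $J$ at $C$, and one port for every other element of $S+w$ with a neighbour in $C$.

If $C$ is bipartite, Claim 1 shows that at most two elements contribute two ports, so $|\Pi|\le6$. Otherwise $|\Pi|\le4$. Lemma 4 and Claim 2 give the required pair.

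*(iii) Contradiction.* Start from (ii). By Lemma 2, the block $H-w$ is bipartite and $G_B$ is not. Hence $H$ is non-bipartite, and $w$ has neighbours of both colours in the block.

The block has at most eight ports and at least 13 vertices. Take a reduction keeping all its ports. The resulting bad pair satisfies (ii) and has a non-bipartite block, contrary to Lemma 2.

**Step 5: completing the solution.** By Lemma 1, each proper rooted face $F$ now has a unique solution $f^F$ that agrees with $f$ on $F\cap U$. By uniqueness, these solutions are compatible with restriction to rooted subfaces.

If $B$ lies in a rooted face, at most three exchanges toward a root remove all elements of $S$ from $B$. So that face contains a root $R$ with $|B\triangle R|\le6$.

Suppose $B$ lies in proper rooted faces $F_1,F_2$. Choose such roots $R_i\in F_i$ and put $Z_i=B\triangle R_i$. The face $F(B,Z_1\cup Z_2)$ is proper and shares the rooted subface $F(B,Z_i)$ with $F_i$. Hence $f^{F_1}(B)=f^{F_2}(B)$.

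Every small face lies in a rooted face of size at most 10. The functions $f^F$ therefore combine into a solution on $\mathcal B$. ∎

**Proof of Theorem A.** Compatible lifts restrict to faces, so the two alternatives exclude each other. If the second fails, apply Theorem 6 with $\Gamma=\hat{\mathbb T}^\times$. The solution $\hat p$ is a representation, because each relation (W) lies in a small face. The ratio $(\varphi\circ\hat p)/p$ is affine on small faces, and hence affine by Lemma 5. ∎

## 5. Proof of Theorem B

Put $p(X)=\operatorname{Pf}A[X]$, and let $\mathcal B$ be its support. For a base $B$, let $A_B$ be the skew-symmetric matrix with entries $p(B\triangle uv)/p(B)$ for $u<v$. Up to rescaling by signs, it is the principal pivot transform of $A$ at $B$. It has the same function $\rho$, which is symmetric and submodular [12].

The matrix $A_B[Z]$ represents $F(B,Z)$. Since $\varphi(P^\times)=k^\times$, any lift of this face can be rescaled to come from a matrix whose image is exactly $A_B[Z]$.

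The following composition along a split is standard; compare [6].

**Lemma 7.** *If $A$ has a split and all its proper principal submatrices have lifts, then $A$ has a lift.*

*Proof.* Let $(X,Y)$ be a split. If $A[X,Y]=0$, take a direct sum. Otherwise choose $x\in X$ and $y\in Y$ with $A_{xy}\ne0$, and lifts $A_1$ of $A[X+y]$ and $A_2$ of $A[Y+x]$.

Put $\beta=(A_2)_{xy}$. Define $\hat A$ by the diagonal blocks $A_1[X]$ and $A_2[Y]$ and the off-diagonal block $\beta^{-1}A_1[X,y]\,A_2[x,Y]$. Then $\varphi(\hat A)=A$.

Let $X'\subseteq X$ and $Y'\subseteq Y$. All $2\times2$ subdeterminants of the off-diagonal block vanish. So, up to sign, $\operatorname{Pf}\hat A[X'\cup Y']$ equals $\operatorname{Pf}A_1[X']\operatorname{Pf}A_2[Y']$ if both sets have even size. It equals $\beta^{-1}\operatorname{Pf}A_1[X'+y]\operatorname{Pf}A_2[Y'+x]$ if both have odd size. These values lie in $P$. ∎

Let $A$ be minor-minimal without a lift. It is prime by Lemma 7. Suppose its rank-width is at least 17.

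By the duality of branch-width and tangles [8, 14], there is a family $\mathcal T$ of sets with $\rho\le16$ such that:

- it contains $X$ or $E-X$ whenever $\rho(X)\le16$;
- no three members cover $E$;
- it contains no set $E-v$.

It follows that $\mathcal T$ contains all sets of size at most 2, and every subset $X$ of a member with $\rho(X)\le16$.

We use the tangle matroid of [8, 14]. Let $r(X)$ be the minimum of $\rho(Y)$ over $X\subseteq Y\in\mathcal T$, or 17 if there is no such $Y$. This function is monotone, has $r(\emptyset)=0$, is at most 1 on singletons, and inherits submodularity from $\rho$. So it is the rank function of a matroid of rank 17. Write $\operatorname{cl}$ for its closure. Since $A$ is prime, every two-element set has rank 2.

**Claim 3.** *Suppose $|Z|=4$ and $G_B[Z]$ is connected. If $|D|=2$ and $r(Z\cup D)=r(Z)+2$, then $A_B[W]$ is prime for some $W$ with $Z\subseteq W\subseteq E-D$.*

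Call a split *balanced* if it has two elements of $Z$ on each side. Suppose $A_B[E-D]$ has a balanced split $(X,Y)$. Then $\rho(X\cup D)\le3$ and $\rho(Y\cup D)\le3$. One of these two sets belongs to $\mathcal T$, since otherwise $Y$, $X$ and $D$ would be members covering $E$. Say $X\cup D\in\mathcal T$. Then $r((X\cap Z)\cup D)\le3$, whereas the hypothesis on $D$ makes this rank 4.

We can therefore choose a minimal $W$ with $Z\subseteq W\subseteq E-D$ such that $A_B[W]$ has no balanced split. Suppose it has a split $(X,Y)$, say with $|Y\cap Z|\le1$.

Choose $y\in Y$ such that $Y\cap Z\subseteq\{y\}$ and all columns of $A_B[X,Y]$ are multiples of column $y$. This is possible because $G_B[Z]$ is connected. By minimality, $A_B[X+y]$ has a balanced split $(X_1,X_2+y)$. But then $(X_1,X_2\cup Y)$ is a balanced split of $A_B[W]$. This proves Claim 3.

We now prescribe a lift of each small face $Q=F(B,Z)$. Choose $v\notin\operatorname{cl}(Z)$ and restrict a lift of the proper face $F(B,E-v)$.

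Up to rescaling, the result depends on neither choice. This follows from (Q) unless $|Z|=4$ and $G_B[Z]$ is connected. In that case, given choices $v$ and $v'$, take $u\notin\operatorname{cl}(Z+v+v')$ and fix a lift of $F(B,E-u)$. Apply Claim 3 with $D=uv$ and with $D=uv'$. By uniqueness on prime matrices, both choices agree on $Q$ with this fixed lift.

For any face $F(B,W)$ with $|W|\le16$, choose $v\notin\operatorname{cl}(W)$. A lift of $F(B,E-v)$ restricts to a compatible lift of $F(B,W)$. Theorem A now gives a lift of $A$, a contradiction. So $A$ has rank-width at most 16.

Finally, Oum [12] proved that in every infinite sequence of skew-symmetric matrices of bounded rank-width over a fixed finite field, some matrix is isomorphic to a minor of a later one. This gives finiteness. ∎

## 6. Proof of Theorem C

Let $A$ be skew-symmetric over GF(2), with even delta-matroid $\mathcal B$. Then $A_B$ is the adjacency matrix of $G_B$. A face $F(B,Z)$ of size 4 has zero, two or four antipodal pairs. It has four exactly when $G_B[Z]=K_4$, and we then call it *full*.

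Let $p$ represent $\mathcal B$ over any tract. For a full face, write $t_0$ for the first term of (W). Write $t_\pi$ for the signed term belonging to a pairing $\pi$ of $Z$. Say that $\pi$ *cancels* if $t_0=-t_\pi$ and the other two terms are also opposite.

A pivot within the face permutes the four terms by a double transposition, up to a common sign. So cancellation does not depend on the base. We may also reorder $E$ freely. Transposing consecutive elements $e,e'$ and negating $p(X)$ whenever $e,e'\in X$ changes each relation only by a common sign.

**Lemma 8.** *Let $Q=F(B,\{1,2,3,4\})$ be full. Suppose no split of $A$ separates $\{1,2\}$ from $\{3,4\}$. Then one of the pairings $13|24$ and $14|23$ cancels in all representations of $\mathcal B$ over all tracts.*

*Proof.* We use induction on $|E|$, in the spirit of the blocking sequences of [6]. Since $\{1,2\}$ is not one side of a split, some $v\notin\{1,2,3,4\}$ is adjacent in $G_B$ to exactly one of $1,2$. After any renaming below, use the order $v<1<2<3<4$. Write $[X]=p(B\triangle X)$.

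*Case 1: $v$ is adjacent to exactly one of $3,4$.* We may assume its neighbours in $\{1,2,3,4\}$ are $1,3$. The relations on $\{v,1,2,3\}$ and $\{v,1,3,4\}$ have two terms each. They give
$$[v1][23]=-[v3][12],\qquad [v1][34]=[v3][14].$$
Hence $t_{12|34}=-t_{14|23}$. At $B\triangle12$ the neighbours of $v$ are $2,4$, and the same calculation there gives $t_0=-t_{13|24}$ at $B$. So $13|24$ cancels.

*Case 2: $v$ is adjacent to both or neither of $3,4$.* Pivoting on $12$ turns "neither" into "both". So we may assume the neighbours of $v$ in $\{1,2,3,4\}$ are $2,3,4$. Then $Q'=F(B,\{v,2,3,4\})$ is full.

Rows $v$ and $1$ of $A_B[\{v,1,2,3,4\}]$ are equal. So $[X]=0$ for every subset $X$ of these five elements that contains both $v$ and $1$. For distinct odd subsets $X,X'$ of $\{2,3,4\}$, the relation on $\{v,1\}\cup(X\triangle X')$ therefore gives
$$[X+1][X'+v]=[X+v][X'+1].$$
Thus $[X+v]/[X+1]$ is constant, and the terms of $Q'$ are proportional to those of $Q$.

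Induction finishes the proof if $A_B[E-v]$ has no split separating $\{1,2\}$ from $\{3,4\}$. It also does so if $A_B[E-1]$ has no split separating $\{v,2\}$ from $\{3,4\}$.

Otherwise let $(X_0,Y_0)$ and $(X_1,Y_1)$ be such splits, with $3,4\in Y:=Y_0\cap Y_1$. On the columns $Y$, every row in $X_0\cup X_1=E-Y$ is a multiple of row 2. So $(E-Y,Y)$ is a split separating $\{1,2\}$ from $\{3,4\}$, a contradiction. ∎

**Corollary 9.** *Let $A$ be prime. On each full face, the terms of every representation are proportional to a fixed arrangement of $1,1,-1,-1$. Over any tract, $\mathcal B$ has at most one representation up to rescaling.*

*Proof.* Lemma 8 gives a pairing that always cancels. Applying the lemma to that pairing gives a second one. Two cancelling pairings determine the terms as stated. Uniqueness follows from (Q) and Lemma 5. ∎

For the regular partial field, the uniqueness assertion is the theorem of [6].

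**Proof of Theorem C(1).** Every even delta-matroid has a twist with $\emptyset$ as a base, and twisting preserves representability. If that twist is binary, it determines its matrix $A$ over GF(2). It is regular exactly when $A$ lifts along $\mathbb Z\to\mathrm{GF}(2)$ to the partial field $(\mathbb Z,\{\pm1\})$.

Corollary 9 verifies the hypothesis of Theorem B. So there are finitely many binary excluded minors, each of rank-width at most 16.

An even delta-matroid is binary exactly when the constant function 1 on its bases satisfies (W) over GF(2). A minor-minimal non-binary one therefore has four elements, as Bouchet and Duchamp first showed. ∎

**Proof of Theorem C(2).** Necessity is immediate. Conversely, let $\mathcal B$ have binary matrix $A$ and a representation $p$ over a tract $\mathbb T$ with $-1\ne1$. By induction and Lemma 7, we may assume $A$ is prime.

By Corollary 9, the nonzero terms of every relation (W) agree up to sign and cancel in pairs. So the image of $p$ in $\mathbb T^\times/\{\pm1\}$ is affine on small faces, and hence affine by Lemma 5. Lift this affine function to $\mathbb T^\times$ and divide $p$ by it.

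Now $p$ takes values in $\{\pm1\}$, which we identify with $\{\pm1\}\subset\mathbb Z$. The terms of each relation still cancel in pairs, so (W) holds in $\mathbb Z$. Thus $\mathcal B$ is regular. Taking $\mathbb T$ to be the sign hyperfield gives the assertion about orientability. ∎

## References

1. M. Baker, N. Bowler, Matroids over partial hyperstructures, *Adv. Math.* 343 (2019).
2. M. Baker, T. Jin, Representability of orthogonal matroids over partial fields, *Algebr. Comb.* 6 (2023).
3. M. Baker, T. Jin, O. Lorscheid, A modern perspective on Tutte's homotopy theorem, arXiv:2601.02582.
4. M. Baker, O. Lorscheid, Lift theorems for representations of matroids over pastures, *J. Combin. Theory Ser. B* 170 (2025).
5. A. Borovik, I. Gelfand, N. White, *Coxeter Matroids*, Birkhäuser, 2003.
6. A. Bouchet, W. Cunningham, J. Geelen, Principally unimodular skew-symmetric matrices, *Combinatorica* 18 (1998).
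7. C. Ding, D. Kim, A polyhedral approach to homotopy theorems in matroid theory, arXiv:2607.22993.
8. J. Geelen, B. Gerards, N. Robertson, G. Whittle, Obstructions to branch-decomposition of matroids, *J. Combin. Theory Ser. B* 96 (2006).
9. J. Geelen, S. Oum, Circle graph obstructions under pivoting, *J. Graph Theory* 61 (2009).
10. A. M. H. Gerards, A short proof of Tutte's characterization of totally unimodular matrices, *Linear Algebra Appl.* 114/115 (1989).
11. T. Jin, D. Kim, Orthogonal matroids over tracts, arXiv:2303.05353.
12. S. Oum, Rank-width and well-quasi-ordering of skew-symmetric or symmetric matrices, arXiv:1007.3807.
13. R. Pendavingh, S. van Zwam, Lifts of matroid representations over partial fields, *J. Combin. Theory Ser. B* 100 (2010).
14. N. Robertson, P. Seymour, Graph minors X: Obstructions to tree-decomposition, *J. Combin. Theory Ser. B* 52 (1991).
15. W. Wenzel, Maurer's homotopy theory and geometric algebra for even Δ-matroids, *Adv. in Appl. Math.* 17 (1996).
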